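\documentclass[12pt]{article}
\usepackage[a4paper, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dK}{d_{\mathrm{Kol}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Face numbers of random boundary polytopes\\ in arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
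\maketitle

\begin{abstract}
We study the number of $k$-faces of the convex hull of $n$ independent uniform points on the boundary of a convex body in $\R^d$, where $d\ge4$ and $k\ge1$. For bodies of class $\cC^2_+$, Reitzner and Sonnleitner proved a linear lower bound for the variance and a central limit theorem. We drop the smoothness assumption. For every convex body the variance is at least a constant times the expected number of vertices, and exceeds this number by at most a polylogarithmic factor. The central limit theorem holds with a polynomial rate for all subanalytic bodies other than polytopes, and for all bodies with modulus of convexity at least $e^{-C/r}$. It does not hold for all convex bodies: it fails for a typical one in the sense of Baire category, and there the variance is at least of order $n\ln n$ along a subsequence. One of our tools is an inequality of Kakeya type for the caps of an arbitrary convex body.

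\medskip
\noindent{\bf Keywords}. random polytope, variance bound, central limit theorem, cap covering, Baire category\\
{\bf MSC 2020}. Primary: 52A22; Secondary: 60D05, 60F05.
\end{abstract}

\section{Introduction and main results}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with interior points. Let $X_1,\dots,X_n$ be independent random points whose distribution $\mu$ is the normalized surface measure of $\bd K$, and let $P_n=[X_1,\dots,X_n]$ be their convex hull. This paper concerns the fluctuations of the number $f_k(P_n)$ of $k$-faces as $n\to\infty$. We write $\V F$ for the variance of a random variable $F$ and, with $\Phi$ the standard normal distribution function,
\[
\dK(F)=\sup_{t\in\R}\big|\P\big(F-\E F\le t\sqrt{\V F}\big)-\Phi(t)\big|.
\]

Most results on this model require $K\in\cC^2_+$, meaning that $\bd K$ is twice continuously differentiable with positive Gaussian curvature. In this class, central limit theorems for the volume and the intrinsic volumes are due to Th\"ale \cite{Th18} and to Turchi and Wespi \cite{TW}; for the hyperbolic volume of ideal polytopes see \cite{AO}. Stemeseder \cite{Ste} showed that $\E f_k(P_n)$ is asymptotically linear, and $\V f_k(P_n)=O(n)$ follows from \cite{Re03}. The closest earlier work is that of Reitzner and Sonnleitner \cite{RS}, who proved that
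\begin{equation}\label{eq:RS}
\V f_k(P_n)\ge cn\qquad\text{and}\qquad \dK(f_k(P_n))\le Cn^{-1/2}
\end{equation}
for $K\in\cC_+^2$, $d\ge4$, $1\le k\le d-1$ and large $n$. The restrictions on $d$ and $k$ are necessary, since otherwise $f_k(P_n)$ is deterministic for such $K$. Their proofs use osculating paraboloids and exponential stabilization \cite{LSY}. Neither is available even for a circular cone.

For points chosen inside $K$, smoothness is known to be dispensable in several respects. B\'ar\'any and Reitzner \cite{BR} bounded the variance of the face numbers from below by a multiple of their mean in every convex body. Pardon \cite{Par} proved a central limit theorem for all planar convex bodies, see also \cite{Th26}. It is therefore natural to ask whether the variance bound and the asymptotic normality in \eqref{eq:RS} extend to all convex bodies. We show that the first does and the second does not.

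Throughout, $d\ge 4$ and $M_n=\E f_0(P_n)$. The letters $c,C$ denote positive constants which may depend on $K$, and $A$ denotes a constant depending only on the dimension. Their values may change between occurrences.

\begin{theorem}\label{thm:var}
Let $K\subset\R^d$ be any convex body and $1\le k\le d-1$. For all sufficiently large $n$,
\[
c\,M_n\le \V f_k(P_n)\le C\,M_n(\ln n)^{A}.
\]
\end{theorem}

A sample point outside the facets of $K$ lies in a face of dimension at most $d-2$. Almost surely this face contains no other sample point, so the point is a vertex of $P_n$. Hence $M_n=n$ if $K$ is strictly convex, and $\V f_k(P_n)\ge cn$ unless the facets of $K$ carry all of its surface area.

The central limit theorem holds far beyond the class $\cC^2_+$. A \emph{cap} is the intersection of $\bd K$ with a closed halfspace, and its height is the largest distance of its points from the bounding hyperplane. As modulus of convexity $\omega_K(r)$ we use the infimum of the heights of all caps of diameter at least $r$.

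\begin{theorem}\label{thm:CLT}
Let $K\subset\R^d$ be a convex body and $1\le k\le d-1$.
\begin{enumerate}
\item[(a)] Suppose that $K$ is subanalytic and not a polytope, or that $\omega_K(r)\ge r^{C}$ for small $r$. Then, for large $n$,
\[
\dK(f_k(P_n))\le C\,n^{-1/d}(\ln n)^A .
\]
\item[(b)] Suppose that $\omega_K(r)\ge\exp(-Cr^{-\theta})$ for small $r$, where $0<\theta<2\frac{d-1}{d+1}$. Then $\dK(f_k(P_n))\le Cn^{-c}$ for large $n$.
\end{enumerate}
\end{theorem}

Part (a) covers circular cones and cylinders, products of discs, non-polyhedral spectrahedra, the $\ell_p$-balls with $1<p<\infty$ and all convex bodies which are intersections of unit balls. Part (b) always includes $\theta=1$.

Some hypothesis is needed in Theorem~\ref{thm:CLT}, and the logarithm cannot be removed from Theorem~\ref{thm:var}. A property is said to hold for a \emph{typical} convex body if it holds on a dense $G_\delta$ set with respect to the Hausdorff metric. A typical convex body is strictly convex and has a $\cC^1$ boundary \cite[Theorem 2.7.1]{Sch}.

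\begin{theorem}\label{thm:typical}
There is $c_d>0$ such that, for a typical convex body $K\subset\R^d$ and each $1\le k\le d-1$, there are infinitely many $n$ with
\[
\V f_k(P_n)\ge c_d\,n\ln n\qquad\text{and}\qquad\dK(f_k(P_n))\ge c_d .
\]
\end{theorem}

\begin{remark}
We do not claim that the power of the logarithm in Theorem~\ref{thm:var}, or the rate and the range of $\theta$ in Theorem~\ref{thm:CLT}, are optimal. For $K\in\cC^2_+$ our argument gives the rate in \eqref{eq:RS}, see Remark~\ref{rem:smooth}. Theorem~\ref{thm:typical} concerns the normalization by the standard deviation. Whether another normalization always gives a Gaussian limit is left open.
\end{remark}

Our covering of caps follows the ideas behind the economic cap covering \cite{ELR,BL} and the covering lemmas for sections of convex functions \cite{CG}. In a general convex body the covering caps can overlap heavily. We control the overlap by an induction on the dimension, whose step is modelled on C\'ordoba's estimate \cite{Cor} for thin rectangles. The normal approximation uses Chatterjee's resampling method \cite{Cha} in the form given by Shao and Zhang \cite{SZ}, see also \cite{LP}. The idea of lowering moment assumptions through an $L^p$ Poincar\'e inequality appears in the work of Trauthwein \cite{Tra} on Poisson functionals.

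Section~\ref{sec:prelim} sets up the covering and localizes the face numbers. The lower bound on the variance is proved in Section~\ref{sec:var}. The upper bound and Theorem~\ref{thm:CLT} are proved in Section~\ref{sec:clt}, and Theorem~\ref{thm:typical} in Section~\ref{sec:typical}.

\section{Background material}\label{sec:prelim}

We put $m=d-1$ and use $|\cdot|$ for both volume and cardinality. For a convex body $D$ and $\theta>0$, let $\theta D$ be the image of $D$ under the homothety with ratio $\theta$ about its centroid. A non-negative affine function on $D\subset\R^m$ is at most $m+1$ times its value at the centroid. We also use the following standard consequences of John's theorem. If $D\subset D'$ and $\theta\ge1$, then
\begin{equation}\label{eq:john}
\theta D\subset C\theta D'\qquad\text{and}\qquad D'\subset C\,\frac{|D'|}{|D|}\,D .
\end{equation}
Moreover, the affine functions bounded by $1$ in absolute value on $D$ form a subset of $\R^{m+1}$ with volume of order $1/|D|$.

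\subsection{Sections of convex functions}

Let $\phi\colon\R^m\to\R$ be convex and $\ell$ affine. The set $S=\{\phi\le\ell\}$ is a \emph{section} if it is bounded and its \emph{height} $h(S)=\max(\ell-\phi)$ is positive. For $\lambda\ge1$ let $S^\lambda=\{\phi\le\ell+(\lambda-1)h(S)\}$. A finite family of sections is \emph{$\delta$-sparse} if its members have volume at most $C\delta$ and contain pairwise disjoint sets of volume at least $c\delta$. Estimates for sparse families depend on these two constants.

\begin{lemma}\label{lem:sections}
Let $S=\{\phi\le\ell\}$ and $R=\{\phi\le\ell'\}$ be sections of heights $h$ and $h'$.
\begin{enumerate}
\item[(a)] If $a$ is affine, $|a-\ell|\le h/4$ on $S$ and $\lambda\ge0$, then $\{\phi\le a+\lambda h\}\subset C(1+\lambda)S$.
\item[(b)] If $h'\ge h/2$ and $x\in S\cap R$, then $S\cap(2x-S)\subset R^6$. If moreover $x\in\theta S$ with $\theta<1$, then $S\subset R^\lambda$ with $\lambda=3(m+1)/(1-\theta)$.
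\item[(c)] Let $\lambda=6(m+1)$. Any family of sections in a bounded set with volumes between $c\delta$ and $C\delta$ has a finite subfamily $\cR$ such that the sets $\frac12R$, $R\in\cR$, are disjoint and each member of the family lies in some $R^\lambda$. The sections $R^\lambda$ form a $\delta$-sparse family.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex function $\phi-a$ is at most $-3h/4$ at some point of $S$ and at least $-h/4$ on $\bd S$. Following the rays from that point gives (a).

For (b), the affine function $b=\ell-\ell'+h'$ satisfies $b\ge\phi-\ell'+h'\ge0$ on $S$, and $b(x)\le h+h'\le3h'$. Hence $b\le6h'$ on $S\cap(2x-S)$, and $b\le\lambda h'$ on $S$ if $x\in\theta S$.

For (c), choose sections successively. At each step consider those $S$ for which $\frac12S$ misses all sets $\frac12R$ chosen before, and take one whose height is at least half the supremum of their heights. The process ends for reasons of volume. The claims then follow from (b) and (a).
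\end{proof}

\subsection{Covering the caps of a convex body}

Assume that the origin is an interior point of $K$, and let $\|\cdot\|_K$ be the gauge of $K$. Given orthonormal coordinates, put
\[
\phi(y)=\|(y,1)\|_K,\qquad \pi(y)=(y,1)/\phi(y),\qquad y\in\R^m .
\]
The function $\phi$ is convex. The map $\pi$, which we call a \emph{chart}, is a locally bi-Lipschitz parametrization of $\bd K\cap\{x_d>0\}$. Thus $\mu(\pi(\cdot))$ is comparable to volume on bounded sets. For each affine function $a$ on $\R^d$ there is an affine function $\ell$ on $\R^m$ with
\begin{equation}\label{eq:chart}
\phi\cdot(a\circ\pi)=\ell+a(0)\phi .
\end{equation}
If $a(0)=-1$ and $\{\phi\le\ell\}$ is bounded and non-empty, then its image is the whole cap $\{a\ge0\}$, because this cap spans a pointed convex cone.

A halfspace cutting off a cap of small measure misses a fixed ball around the origin. Also, hyperplanes through interior points of $K$ are $\mu$-null. Hence there are $\delta_0>0$, a ball $B_0\subset\R^m$ and finitely many charts such that every cap of measure less than $\delta\le\delta_0$ lies in a cap $\pi(S)$ of measure $\delta$, where $S\subset B_0$ is a section in one of these charts.

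For $j\ge0$ with $2^j/n\le\delta_0$, apply Lemma~\ref{lem:sections}(c) in each chart to all sections $S\subset B_0$ with $\mu(\pi(S))=2^j/n$, and call the resulting subfamily $\cR_j$. Let $\cC_j$ consist of the caps $\pi(R^\lambda)$, $R\in\cR_j$, from all charts. For larger $j$ put $\cC_j=\{\bd K\}$. By construction,
\begin{equation}\label{eq:cover}
\begin{gathered}
\mu(Q)\le C2^j/n\ \text{ for all }Q\in\cC_j,\\
\text{each cap of measure less than $2^j/n$ lies in some }Q\in\cC_j .
\end{gathered}
\end{equation}
We write $N_j=\sum_{Q\in\cC_j}\1_Q$ for the overlap function.

\begin{lemma}\label{lem:count}
We have $|\cC_j|\le C2^{jm}|\cC_0|$ and $|\cC_0|\le CM_n$.
\end{lemma}

\begin{proof}
Let $R\in\cR_j$. The open halfspace belonging to $\pi(R)$ contains an exposed point of $K$, so $R$ contains sections of arbitrarily small volume. Interpolating linearly between the affine functions, we find a section $S\subset R$ with $\mu(\pi(S))=1/n$. It lies in $R_0^\lambda$ for some $R_0\in\cR_0$, and then $R\subset C2^jR_0$ by \eqref{eq:john}. Since the sets $\frac12R$ are disjoint, each $R_0$ arises at most $C2^{jm}$ times.

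For $R\in\cR_0$, with probability at least $c$ the cap $\pi(R)$ contains exactly one sample point and this point lies in $\pi(\frac12R)$. Such a point is a vertex of $P_n$, and the second claim follows.
\end{proof}

\subsection{Localization of the face numbers}

Almost surely, any $d$ of the random points below are affinely independent, and we only consider sets $Y\subset\bd K$ with this property. For $G\subset Y$ let
\[
\cN(G,Y)=\{a\text{ affine}\colon a=0\text{ on }G,\ a<0\text{ on }Y\setminus G\}.
\]
For $k\le d-2$, the number $f_k(Y)$ of $k$-faces of $[Y]$ is the number of $(k+1)$-subsets $G$ with $\cN(G,Y)\ne\emptyset$. Facets need not be simplices, and we express $f_{d-1}$ through $f_0,\dots,f_{d-2}$ by Euler's relation. This changes $f_{d-1}(P_n)$ only if all points lie in one facet of $K$. That event has probability at most $2^{1-n}$ and affects none of our estimates. Put $D_xf(Y)=f(Y\cup\{x\})-f(Y)$.

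Let $X^1,\dots,X^4$ be independent copies of $(X_1,\dots,X_n)$. A \emph{block} is the first or the second half of one of them. A cap is \emph{light} if it contains at most $3d$ points of some block. A set $Q\in\cC_j$ is \emph{active} if $j=0$ or if it contains a light cap of measure at least $2^{j-1}/n$. By \eqref{eq:cover}, every light cap lies in an active set. Let $I_Q$ be the set of $i$ such that one of $X_i^1,\dots,X_i^4$ is in $Q$, and put
\[
Z_Q=(1+|I_Q|)^d\,\1(Q\text{ is active}).
\]
Sums over $Q$ run through all the families $\cC_j$.

\begin{lemma}\label{lem:local}
Let $Y$ consist of points of the four samples and at most $4d$ other points, and suppose that it omits at most $2d$ points of some block. Then, for $0\le k\le d-1$ and distinct $x,y\in\bd K\setminus Y$,
\begin{equation}\label{eq:local}
f_k(Y)\le C\sum_QZ_Q,\quad |D_xf_k(Y)|\le C\sum_{Q\ni x}Z_Q,\quad |D_xD_yf_k(Y)|\le C\sum_{Q\ni x,y}Z_Q .
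\end{equation}
Moreover, for $Q\in\cC_j$ and every index $l$,
\begin{equation}\label{eq:Z}
\E\big[Z_Q^4(1+|I_Q|)^4\,\big|\,X_l^1,\dots,X_l^4\big]\le C\exp(-c2^j).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $k\le d-2$. For the last inequality in \eqref{eq:local}, it suffices to show that each set $G$ contributing to $D_xD_yf_k(Y)$ lies in a cap which contains $x$, $y$ and no further point of $Y$, since such a cap is light. This is clear if $x,y\in G$. If $x\in G$ and $y\notin G$, then $G$ spans a face of $[Y,x]$ which is destroyed by $y$, and every $a\in\cN(G,Y\cup\{x\})$ has $a(y)\ge0$.

Let $x,y\notin G$, and suppose that there is no such cap. Then the convex set $\cN=\cN(G,Y)$ is the union of its relatively open subsets $\cN_x=\{a(x)<0\}$ and $\cN_y=\{a(y)<0\}$. As $\cN$ is connected, the contribution
\[
\1(\cN\neq\emptyset)-\1(\cN_x\neq\emptyset)-\1(\cN_y\neq\emptyset)+\1(\cN_x\cap\cN_y\neq\emptyset)
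\]
vanishes. The other two inequalities follow in the same way as the first two cases.

For \eqref{eq:Z} we may assume $j\ge1$ and $\mu(Q)\ge2^{j-1}/n$, and we discard the points with index $l$. Except with probability $C\exp(-c2^j)$, each block has at least $c2^j$ points in $Q$. Given their number, these are independent and uniform in $Q$. By the Vapnik--Chervonenkis inequality \cite{VC}, the probability that some cap of measure at least $c\mu(Q)$ in $Q$ receives at most $3d$ of them is at most $C\exp(-c2^j)$. Finally, $|I_Q|$ is binomial with mean at most $C2^j$, and the Cauchy--Schwarz inequality gives \eqref{eq:Z}.
\end{proof}

The last two lemmas show that
\begin{equation}\label{eq:M}
cM_n\le|\cC_0|\le CM_n\qquad\text{and}\qquad \E f_k(P_n)\le CM_n .
\end{equation}

\section{Proof of the lower bound on the variance}\label{sec:var}

As in \cite{RS}, the variance comes from small point configurations inside caps. In a general body these cannot be shielded from the other points. We use instead a mixed difference of $f_k$ in which the influence of the other points cancels.

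Let $u,v,b_1,\dots,b_m\in\R^m$ be such that the open segment $(u,v)$ crosses the relative interior of the $(m-1)$-simplex $[b_1,\dots,b_m]$ transversally. Write the crossing point as a convex combination $\alpha u+\beta v=\sum_r\lambda_rb_r$. For a convex function $\phi$, the number
\begin{equation}\label{eq:gap}
\alpha(\phi-\ell)(u)+\beta(\phi-\ell)(v)+\sum_r\lambda_r(\ell-\phi)(b_r)
\end{equation}
does not depend on the affine function $\ell$. We call it the \emph{gap}, and we call $\ell$ \emph{admissible} if all its $m+2$ terms are non-negative. The tuple is a \emph{switch in $R$} if the gap is positive and $\{\phi\le\ell\}\subset R$ for every admissible $\ell$. All its points then lie in $R$, because the functions interpolating $\phi$ at $b_1,\dots,b_m$ and one of $u,v$ are admissible.

\begin{proposition}\label{pro:switch}
There is $A=A(m)$ with the following property. For each section $S$ of a convex function on $\R^m$ there are a section $R\subset AS$ and disjoint ellipsoids $B_u,B_v,B_1,\dots,B_m\subset(1-1/A)R$, each of volume at least $|S|/A$, such that every element of $B_u\times B_v\times B_1\times\dots\times B_m$ is a switch in $R$.
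\end{proposition}

We first derive the lower bound from this proposition. Points of a chart are identified with their images in $\bd K$.

\begin{lemma}\label{lem:flip}
Let $(u,v,b_1,\dots,b_m)$ be a switch in a section $R$, and let $Y\subset\bd K\setminus\pi(R)$ have at least $d$ points. Then, for $1\le k\le m$,
\[
D_{b_1}\cdots D_{b_m}f_k(Y\cup\{u,v\})=\binom{2}{k+1-m}-\binom{m}{k-1}\le-1 .
\]
\end{lemma}

\begin{proof}
Let $O$ be the cone of affine functions $a$ on $\R^d$ with $a(u),a(v)\le0$ and $a(b_r)\ge0$ for all $r$. By \eqref{eq:chart}, the product of $-a(0)$ and the gap is a combination of $-a(u)$, $-a(v)$ and the $a(b_r)$ with positive coefficients. It follows that only $a=0$ vanishes at all $d+1$ points, so $O$ is an orthant in the coordinates given by these values. It also follows that every $a\in O\setminus\{0\}$ has $a(0)<0$ and, after scaling, corresponds to an admissible $\ell$. Such an $a$ is negative on $Y$.

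Let $\chi$ be the finitely additive Euler characteristic, which equals $(-1)^j$ on relatively open convex polyhedra of dimension $j$. Let $g(s)$ be $1$, $-z$ or $0$ according as $s<0$, $s=0$ or $s>0$. For a finite set $X$,
\[
\int\prod_{x\in X}g(a(x))\dd\chi(a)=\sum_{G\subset X}(-z)^{|G|}\chi(\cN(G,X)),
\]
and for $k\le d-2$ the coefficient of $z^{k+1}$ is $(-1)^mf_k(X)$. Applying $D_{b_1}\cdots D_{b_m}$ at $X=Y\cup\{u,v\}$ multiplies the integrand by $\prod_r(g(a(b_r))-1)$. The new integrand vanishes outside $O$, and on $O\setminus\{0\}$ the factors from $Y$ equal $1$. At $a=0$ it is divisible by $z^{d+2}$. Without the factors from $Y$, the integral over $O$ is the product $(-z)^m(1+z)^2$ of one-dimensional integrals, to which $a=0$ contributes $(-1-z)^mz^2$.

Hence, for $0\le k\le d-2$, the mixed difference is the coefficient of $z^{k+1}$ in
\[
z^m(1+z)^2-z^2(1+z)^m .
\]
This polynomial has degree at most $d$ and vanishes at $0$ and $-1$, so Euler's relation extends the formula to $k=d-1$. The inequality holds because $m\ge3$.
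\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:var}]
By \eqref{eq:M}, some chart has $|\cR_0|\ge cM_n$. Apply Proposition~\ref{pro:switch} to each $S\in\cR_0$. Denote the resulting section by $R_S$ and put $B_S=B_1\cup\dots\cup B_m$. Join $S$ and $S'$ by an edge if $R_S$ meets $B_{S'}$ and $R_{S'}$ meets $B_S$. If they are joined and $h(R_S)\le h(R_{S'})$, then $S\subset CS'$ by Lemma~\ref{lem:sections} and \eqref{eq:john}. For given $S'$ this leaves at most $C$ choices of $S$. The graph thus has bounded average degree, and it contains an independent set $\cS$ with $cM_n\le|\cS|\le Cn$. The sets $B_S$, $S\in\cS$, are disjoint.

For $S\in\cS$ and $I\subset\{1,\dots,m\}$, let $E_{S,I}$ be the event that each of $B_u$, $B_v$ and $B_r$, $r\in I$, contains exactly one sample point, and that there are no others in $R_S$. Its probability is at least $c$. Put
\[
W_S=\sum_I(-1)^{|I|}\frac{\1(E_{S,I})}{\P(E_{S,I})},\qquad W=\sum_{S\in\cS}W_S .
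\]
Then $\E W_S=0$ and $|W_S|\le C$. Let $S\ne S'$ and, say, $R_{S'}\cap B_S=\emptyset$. For a Poisson process with intensity measure $n\mu$, the analogue of $W_SW_{S'}$ has mean zero. Indeed, it is the product of a centred function of the number of points in $B_1\subset B_S$ and a function of the points outside $B_1$. On $R_S\cup R_{S'}$ the sample and the Poisson process have total variation distance $O(1/n)$. Therefore $|\E W_SW_{S'}|\le C/n$, and $\E W^2\le C|\cS|$.

Choose independently $u,v,b_r$ from $\mu$ conditioned on $B_u,B_v,B_r$, and choose $y_1,\dots,y_m$ and a set $Y$ of $n-m-2$ points from $\mu$ conditioned on the complement of $R_S$. Then
\begin{align*}
\E[f_k(P_n)W_S]&=\sum_I(-1)^{|I|}\,\E f_k\big(Y\cup\{u,v\}\cup\{b_r\}_{r\in I}\cup\{y_r\}_{r\notin I}\big)\\
&=\E\prod_{r=1}^m(D_{y_r}-D_{b_r})\,f_k(Y\cup\{u,v\}).
\end{align*}
Expand the product. By Lemma~\ref{lem:flip}, the term without any $y_r$ is a non-zero integer independent of $S$. Each other term is a signed sum of boundedly many second differences $D_{y_r}D_xf_k$, where $x$ is $b_s$ or $y_s$ for some $s\ne r$. The set $Y$ is a sample conditioned on an event of probability at least $c$. By Lemma~\ref{lem:local} and \eqref{eq:cover}, the expected absolute value of such a second difference given $x$ is therefore at most
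\[
\frac Cn\sum_j\exp(-c2^j)N_j(x).
\]
The densities of $x$ with respect to $\mu$, summed over $S\in\cS$, are at most $Cn$. By Lemma~\ref{lem:count}, these terms contribute at most $CM_n/n$ in total. Thus $|\E[f_k(P_n)W]|\ge|\cS|/2$ for large $n$, and
\[
\V f_k(P_n)\ge\frac{(\E[f_k(P_n)W])^2}{\E W^2}\ge cM_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:switch}]
Let $S=\{\phi\le\ell\}$. By affine invariance, assume that $S$ has centroid $0$, contains the ball $B(0,c)$ and lies in the open unit ball. After subtracting an affine function, scaling and rotating, we have $\phi\ge0=\phi(0)$, $\ell(0)=1$ and $\ell\ge1$ on $\{y_m\ge0\}$. Then $\phi\le m+1$ on $B(0,c)$, and $\phi(y)>1$ whenever $\|y\|\ge1$ and $y_m\ge0$.

Suppose that the statement fails with $A=i$ for such a function $\phi_i$, $i=1,2,\dots$. We shall find fixed disjoint balls and, along a subsequence, uniformly bounded sections $R_i$ of $\phi_i$ such that all tuples from these balls are switches in $R_i$. After halving the radii, this is a contradiction for large $i$.

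Let $\phi_i$ attain its minimum over $\Sigma=\{\|y\|=3,\ y_m\ge0\}$ at $3e_i$, and put
\[
\psi_{ij}=\phi_i/\phi_i(je_i),\qquad j=1,2,3 .
\]
Then $\psi_{i1}\ge\psi_{i2}\ge\psi_{i3}$. These functions are at most $m+1$ on $B(0,c)$ and at least $1$ on $\Sigma$. Passing to a subsequence, $e_i\to e$ and $\psi_{ij}$ epi-converges to a closed convex function $\psi_j$ with values in $[0,\infty]$, see \cite[Theorems 7.6 and 7.17]{RW}. The convergence is locally uniform on the interior $\Omega_j$ of $\{\psi_j<\infty\}$, and $\liminf_i\psi_{ij}(y_i)\ge\psi_j(y)$ whenever $y_i\to y$.

Let $\Omega_j^*$ be the set of $p$ for which $\psi_j(y)-\langle p,y\rangle\to\infty$ as $\|y\|\to\infty$. It is the interior of the domain of the Legendre transform of $\psi_j$. It is not empty, since otherwise $\psi_j$ would vanish on a line through $0$, and this line would lie in $\Omega_j$ and meet $\Sigma$. If $\ell_0$ is affine with gradient in $\Omega_j^*$, then for each sufficiently large ball $B$ about $0$ and all large $i$,
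\begin{equation}\label{eq:sphere}
\psi_{ij}\ge\ell_0+2\quad\text{on }\bd B .
\end{equation}

\emph{Case 1: some $\psi_j$ is not affine on $\Omega_j$.} We drop the index $j$. We claim that there are $\ell_0$ with gradient in $\Omega^*$ and distinct $u_0,v\in\Omega$ such that $\psi=\ell_0$ at $u_0$ and $v$, and $\psi<\ell_0$ between them. Suppose not, and let $q$ be a subgradient of $\psi$ at $x\in\Omega$. The unit vectors $w$ with $\langle q,w\rangle\in\langle\Omega^*,w\rangle$ form a non-empty open set. If $\psi$ were not affine on $\Omega\cap(x+\R w)$ for such a $w$, its slopes there would form an interval with an interior point $\langle p,w\rangle$, $p\in\Omega^*$. Then $\psi-\langle p,\cdot\rangle$ would first decrease and then increase along this line, which gives $\ell_0,u_0,v$. So $\psi$ agrees with its supporting function at $x$ on all these segments, and by convexity near $x$. As $x$ was arbitrary, $\psi$ is affine on $\Omega$. This proves the claim.

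Take a small regular $(m-1)$-simplex orthogonal to the line through $u_0$ and $v$, with centroid on this line. The $m$ parallel lines through its vertices meet $\{\psi=\ell_0\}$ both near $u_0$ and near $v$. Choose such a point near $u_0$ on $m-1$ of them and near $v$ on the last one, and call these points $b_1,\dots,b_m$. Their centroid lies in $(u_0,v)$. Let $u$ lie on the line slightly beyond $u_0$, so that the gap for $\psi$ is positive and as small as we wish.

The same then holds for $\psi_i$, for large $i$ and all tuples from small balls around these points. By \eqref{eq:gap}, every admissible $\ell$ is close to $\ell_0$ at $v,b_1,\dots,b_m$, so we can arrange that $|\ell-\ell_0|\le1$ on $B$. By \eqref{eq:sphere} and convexity,
\[
\{\psi_i\le\ell\}\subset R_i:=\{\psi_i\le\ell_0+1\}\subset B .
\]

\emph{Case 2: each $\psi_j$ is affine on $\Omega_j$.} Then $\psi_j=0$ on $\Omega_j$. Thus $\psi_{ij}$ tends locally uniformly to $0$ on $\Omega_j$ and to $\infty$ outside its closure. Since $\psi_{ij}(je_i)=1$, we have $je\in\bd\Omega_j$. The cone $\Omega_3^*$ contains a vector $\nu$ with $\langle\nu,e\rangle=1$, because its closure contains the outer normals of $\Omega_3$ at $3e$. Use \eqref{eq:sphere} with $j=3$ and $\ell_0=\langle\nu,\cdot\rangle$, and put $R_i=\{\psi_{i3}\le\ell_0\}\subset B$.

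Fix a small simplex $[w_1,\dots,w_m]\subset\nu^\perp$ with centroid $0$, and for small $\e>0$ put
\[
u=\tfrac52e,\qquad v=(1-\e)e,\qquad b_r=(1+\e)e+w_r .
\]
What follows holds uniformly for tuples from sufficiently small balls around these points. The simplex $T=[v,b_1,\dots,b_m]$ lies in $\Omega_2$ and has $e$ in its interior. The point $u$ lies in $\Omega_3$ but outside the closure of $\Omega_2$. Considering $\psi_{i2}$ shows that the gap is positive for large $i$. Moreover, $\phi_i$ is not affine on $T$ for large $i$, since $\psi_{i1}$ tends to $0$ on one open part of $T$ and to $\infty$ on another. Finally, $\psi_{i3}\to0$ at all $m+2$ points. By \eqref{eq:gap}, the functions $\ell$ admissible for $\psi_{i3}$ tend to $0$ uniformly on $B$.

Let $\ell$ be such a function and $D=\{\psi_{i3}\le\ell\}$. If $v$ were an interior point of $D$, then the convex function $\psi_{i3}-\ell$ would have the local maximum $0$ at $v$. It would be non-negative everywhere and vanish on $D\supset T$, which was excluded. So $D$ lies in a halfspace which has $v$ on its boundary and contains $b_1,\dots,b_m$. The inner normal of such a halfspace is a positive multiple of $\nu+O(\e)$. For small $\e$ we get $\ell_0\ge1/2$ on $D\cap B$, and hence $D\cap B\subset R_i$ for large $i$. Since $R_i$ misses $\bd B$ and $D$ is convex, $D\subset R_i$.
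\end{proof}

\section{Proof of the upper bound and the central limit theorem}\label{sec:clt}

Both results follow from two propositions. The first reduces them to moments of the overlap functions. It is valid for any finite families $\cC_j$ satisfying \eqref{eq:cover}.

\begin{proposition}\label{pro:stein}
Suppose that $n\int N_j^q\dd\mu\le2^{dj}\Lambda$ for all $j\ge0$. If $q=2$, then $\V f_k(P_n)\le C\Lambda$. If $2<q\le4$, then
\[
\dK(f_k(P_n))\le C\,\frac{\Lambda^{2/q}}{\V f_k(P_n)} .
\]
\end{proposition}

The second is the inequality of Kakeya type. In it $m\ge1$ is arbitrary.

\begin{proposition}\label{pro:kakeya}
Let $\cS$ be a $\delta$-sparse family of sections of a convex function on $\R^m$, contained in a fixed ball. Suppose that $q=2$, or that $2<q\le2+2/m$ and the heights differ by at most a factor $2$. Then, for all $\alpha_S\ge0$,
\[
\int\Big(\sum_{S\in\cS}\alpha_S\1_S\Big)^q\le C\ln^A(2+1/\delta)\;\delta\sum_{S\in\cS}\alpha_S^q ,
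\]
where $C$ does not depend on the convex function.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:var}]
Proposition~\ref{pro:kakeya} and Lemma~\ref{lem:count} give
\[
n\int N_j^2\dd\mu\le C(\ln n)^A2^j|\cC_j|\le C2^{dj}M_n(\ln n)^A,
\]
and Proposition~\ref{pro:stein} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
We use that compact subanalytic sets are definable in a polynomially bounded o-minimal structure \cite{DM}. If $K$ is subanalytic, the set of its facet normals is countable and definable, hence finite. If $K$ is not a polytope, its facets therefore miss an open part of $\bd K$. Under the other hypotheses $K$ is strictly convex. In all cases $\V f_k(P_n)\ge cn$ by Theorem~\ref{thm:var}.

Put $q=2+2/m$. Suppose that the heights of the sections belonging to caps in $\cC_j$ of diameter larger than $r$ fall into at most $L\ge1$ dyadic intervals. By sparseness, the remaining caps have overlap at most $Cnr^m$. Apply Proposition~\ref{pro:kakeya} with exponent $2$ to these remaining caps, and with exponent $q$ to each of the $L$ classes. Since $\delta|\cS|\le C$ for a sparse family, H\"older's inequality gives
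\[
\int N_j^q\dd\mu\le C(\ln n)^A\big((nr^m)^{q-2}+L^{q-1}\big).
\]
As $2/q=m/d$, Proposition~\ref{pro:stein} yields
\begin{equation}\label{eq:rate}
\dK(f_k(P_n))\le C(\ln n)^A\Big(nr^{2m}+\frac{L^{d+1}}{n}\Big)^{1/d}.
\end{equation}

By \eqref{eq:chart}, the height of each of our sections is at most $C$ and at least $c$ times the height of its cap. So we can take $L=C\ln(2+1/\omega_K(r))$. If $\omega_K(r)\ge r^C$, choose $r=n^{-1/m}$ in \eqref{eq:rate}. In case (b), choose $r=n^{-\alpha}$ with $\frac1{2m}<\alpha<\frac1{\theta(d+1)}$.

Now let $K$ be subanalytic, and fix a chart. Let $s(S)$ be the largest volume of a simplex in $S$, which is comparable to $|S|$. Let $\eta(\delta)$ be the supremum of all $\eta\le1$ such that each section $S\subset B_0$ with $s(S)=\delta$ lies in a section $S'$ with $s(S')\le A\delta$ and $h(S')\ge\eta$. For suitable $A$, Lemma~\ref{lem:sections}(c) shows that $\eta(\delta)>0$. The function $\eta$ is definable, so $\eta(\delta)>\delta^C$ for small $\delta$. We decrease $\delta_0$ and construct the families $\cC_j$ from the sections $S'$ instead of $S$. These lie in a fixed ball by \eqref{eq:john}, and \eqref{eq:cover} still holds. Hence \eqref{eq:rate} applies with $r=0$ and $L=C\ln n$.
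\end{proof}

\begin{remark}\label{rem:smooth}
If $K\in\cC_+^2$, caps of measure $\delta$ have diameter at most $C\delta^{1/m}$, so $N_j\le C$. Proposition~\ref{pro:stein} with $q=4$ then gives the rate $n^{-1/2}$ of \cite{RS}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pro:stein}]
With the notation of Lemma~\ref{lem:local}, put
\[
\beta_{il}=\sum_QZ_Q\1(i,l\in I_Q),\qquad\gamma_l=\sum_{i=1}^n\beta_{il}=\sum_QZ_Q|I_Q|\1(l\in I_Q).
\]
Apply Minkowski's inequality, first conditionally on the points with index $l$ and then to these points. By \eqref{eq:Z},
\begin{equation}\label{eq:gamma}
\sum_l\E\gamma_l^q\le Cn\Big(\sum_j\exp(-c2^j)\|N_j\|_{L^q(\mu)}\Big)^q\le C\Lambda .
\end{equation}
Resampling the $l$th point changes $f_k$ by at most $C\beta_{ll}\le C\gamma_l$. The claim for $q=2$ thus follows from the Efron--Stein inequality.

Let $q>2$, $\sigma^2=\V f_k(P_n)$ and $W=(f_k(X^1)-\E f_k(P_n))/\sigma$. Let $W^{(i)}$ arise from $W$ by replacing $X_i^1$ with $X_i^2$, and $W^{[i]}$ by replacing the first $i$ points in this way. Put
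\[
\Delta_i=W-W^{(i)},\quad\Delta_i^*=W^{[i-1]}-W^{[i]},\quad T_1=\frac12\sum_i\Delta_i\Delta_i^*,\quad T_2=\sum_i\Delta_i|\Delta_i^*| .
\]
We recall the argument of \cite{Cha,SZ} for the bound
\begin{equation}\label{eq:SZ}
\dK(f_k(P_n))\le\E|T_1-\E T_1|+2\,\E|T_2-\E T_2| .
\end{equation}
Exchanging $X_i^1$ and $X_i^2$ swaps $W$ with $W^{(i)}$ and changes the sign of $\Delta_i^*$. Also $\sum_i\Delta_i^*=W-W^{[n]}$, where $W^{[n]}$ is centred and independent of $W$. Hence
\[
\E[Wg(W)]=\frac12\sum_i\E\big[\Delta_i^*(g(W)-g(W^{(i)}))\big]
\]
for all $g$. In particular $\E T_1=1$, and the same symmetry gives $\E T_2=0$.

Let $g$ be the bounded solution of $g'(w)-wg(w)=\1(w\le t)-\Phi(t)$. Then $|g'|\le1$, and $wg(w)$ is increasing and bounded by $1$ in absolute value \cite[Lemma 2.3]{CGS}. We obtain
\[
\P(W\le t)-\Phi(t)=\E[g'(W)(1-T_1)]-\frac12\sum_i\E\Big[\Delta_i^*\int_{-\Delta_i}^0(g'(W+s)-g'(W))\dd s\Big].
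\]
Up to a constant, $g'$ is the difference of two increasing functions $b$ with $|b|\le1$. With $b$ in place of $g'$, the integral is at most $\Delta_i(b(W)-b(W^{(i)}))$ in absolute value. By symmetry, each $b$ then contributes at most $\E[b(W)T_2]$. This proves \eqref{eq:SZ}.

Let $T$ be $T_1$ or $T_2$, and let $T^{(l)}$ arise by replacing $(X_l^1,X_l^2)$ with $(X_l^3,X_l^4)$. Every configuration involved contains a block, apart from the indices $i$ and $l$. By \eqref{eq:local}, the variables $\sigma\Delta_i$ and $\sigma\Delta_i^*$ are bounded by $C\gamma_i$ before and after the replacement, and they change by at most $C\beta_{il}$. So $\sigma^2|T-T^{(l)}|\le C\sum_i\beta_{il}\gamma_i$. Put $p=q/2$. The inequalities of H\"older and Young and the symmetry of $\beta$ give
\[
\sum_l\Big(\sum_i\beta_{il}\gamma_i\Big)^p\le\sum_{i,l}\beta_{il}\gamma_l^{p-1}\gamma_i^p\le\sum_l\gamma_l^{q}.
\]
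The von Bahr--Esseen inequality \cite{vBE}, applied to the Doob martingale of $T$, and Jensen's inequality yield $\E|T-\E T|^p\le2\sum_l\E|T-T^{(l)}|^p$. With \eqref{eq:gamma} we get $\E|T-\E T|\le C\Lambda^{2/q}/\sigma^2$.
\end{proof}

For Proposition~\ref{pro:kakeya} we first count the sections passing through a common set. We need the upper bound for the wet part in the following form, see \cite{BL,Bar}: for a convex body $\cK\subset\R^{m+1}$ and $\e>0$,
\begin{equation}\label{eq:wet}
\big|\{x\in\cK\colon|\cK\cap(2x-\cK)|\le\e\}\big|\le A\,\e^{\frac2{m+2}}|\cK|^{\frac m{m+2}} .
\end{equation}

\begin{lemma}\label{lem:bush}
Let $\cS$ be $\delta$-sparse, and let $D$ be a convex body of volume $\e\delta$ with $D\subset S^6$ for all $S\in\cS$. Then $|\cS|\le C/\e$. If the heights differ by at most a factor $2$, then $|\cS|\le C\e^{-m/(m+2)}$.
\end{lemma}

\begin{proof}
Normalize so that $B(0,1)\subset D\subset B(0,m)$ and $\phi\ge0=\phi(0)$. The volumes of the sections are now of order $1/\e$. For $S=\{\phi\le\ell_S\}$ let $\eta_S$ be the power of two with $\eta_S\le h(S)<2\eta_S$, and put
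\[
E_S=\{a\text{ affine}\colon|a-\ell_S/\eta_S|\le1/8\text{ on }S\}\subset\R^{m+1}.
\]
Then $|E_S|\ge c\e$. We have $\ell_S(0)\le h(S)$, $\ell_S\ge-5h(S)$ on $D$, and $D\subset CS$. Hence all $E_S$ lie in a ball $B$ of bounded radius.

If $a\in E_S\cap E_{S'}$ and $\eta_S\le\eta_{S'}$, then $\phi\ge0$ and Lemma~\ref{lem:sections}(a) give
\[
S\subset\{\phi/\eta_S\le a+1/8\}\subset\{\phi/\eta_{S'}\le a+1/8\}\subset CS' .
\]
By sparseness, each $a$ lies in boundedly many $E_S$. This proves the first claim.

For the second we may assume that all $\eta_S$ equal $1$. Let $\cK=\{a\in B\colon a\le\phi+3\}$. For $a\in E_S$, the concave function $a-\phi$ is at least $7/8$ somewhere in $S$ and at most $1/8$ on $\bd S$. It therefore attains its maximum in $S$, and $a\in\cK$. If also $a\pm b\in\cK$, then $|b|\le\phi+3-a\le4$ on $S$. Thus $|\cK\cap(2a-\cK)|\le C\e$. By \eqref{eq:wet}, the union of the sets $E_S$ has volume at most $C\e^{2/(m+2)}$, and the claim follows.
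\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:kakeya}]
We use induction on $m$. A sparse family of intervals has bounded overlap, so let $m\ge2$. Since $|\cS|\le C/\delta$, we may assume that $\delta$ is small. The terms with $\alpha_S\le\delta\max\alpha$ contribute at most $C\delta^{1/q}\max\alpha$ to the $L^q$ norm. Grouping the others dyadically, we may assume at the cost of a logarithmic factor that all $\alpha_S$ equal $1$.

Let $J_S$ be the projection of $S$ to the last coordinate axis, and $S(t)\subset\R^{m-1}$ the slice of $S$ at $t\in J_S$. Let $\rho_S(t)$ be the distance from $t$ to $\bd J_S$. The part of $S$ where $\rho_S(t)<\delta^q|J_S|$ has volume at most $C\delta^{q+1}$. All these parts together contribute at most $C\delta^{1/q}$ to the norm, and we discard them. By concavity and Brunn's theorem, each remaining slice is a section of $\phi(\cdot,t)$ with height between $\delta^qh(S)$ and $h(S)$, and with volume between $c\delta^{qm}$ and $C$. At the cost of further logarithmic factors, we keep only the slices with volume in one interval $[v,2v]$ and, if $q>2$, with height in one dyadic interval.

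For a slice which is kept, put
\[
n_S(t)=\max_{x\in\frac12S(t)}\big|\{S'\in\cS\colon(x,t)\in S',\ h(S')\ge h(S)\}\big| .
\]
We claim that
\begin{equation}\label{eq:nS}
v\,n_S(t)^{q-1}\le C\delta/\rho_S(t).
\end{equation}
Let $x\in\frac12S(t)$ and $D=S\cap(2(x,t)-S)$. The slice of $D$ at $t$ has volume at least $cv$. A segment in $S$ which projects onto $J_S$ crosses $S(t)$ at a point $x'$, and $x=cx'+(1-c)x''$ for some $x''\in S(t)$. Shrinking the segment towards $(x'',t)$ by the factor $c$ shows that the projection of $D$ has length at least $c\rho_S(t)$. Hence $|D|\ge cv\rho_S(t)$. By Lemma~\ref{lem:sections}(b), $D\subset(S')^6$ for all sections $S'$ counted at $x$. Now \eqref{eq:nS} follows from the first claim of Lemma~\ref{lem:bush} if $q=2$. If $q>2$, it follows from the second claim, because $q-1\le(m+2)/m$.

Fix $t$. By Lemma~\ref{lem:sections}(c), there is a $v$-sparse family of sections $R^\lambda$ of $\phi(\cdot,t)$ such that each kept slice can be assigned to one which contains it. If $q>2$, their heights differ by at most a factor $2$. Let $n_R$ slices be assigned to $R^\lambda$. The corresponding sets $\frac12S(t)$ have volume at least $c|R^\lambda|$, so at least $cn_R$ of them have a common point. Ordering these by $h(S)$, we see that $n_R^q$ is at most $C$ times the sum of their numbers $n_S(t)^{q-1}$. The induction hypothesis and \eqref{eq:nS} give, with sums over the kept slices,
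\[
\int_{\R^{m-1}}\Big(\sum_S\1_{S(t)}\Big)^q\le C\ln^A(1/\delta)\,v\sum_Rn_R^q\le C\ln^A(1/\delta)\sum_S\frac{\delta}{\rho_S(t)} .
\]
For each $S$, the integral of $1/\rho_S(t)$ over the kept values of $t$ is at most $C\ln(1/\delta)$. Integration in $t$ finishes the proof.
\end{proof}

\section{Typical convex bodies}\label{sec:typical}

We bend the facets of a polytope so that the sample points in each facet are triangulated in the order in which a rotating hyperplane reaches them. A point at distance $r$ from the axis of rotation then influences about $1/r$ faces, and the second moment of $1/r$ diverges logarithmically. The main task is to show that this influence does not cancel on average. In this section $k$ is fixed and $c,C$ depend only on $d$.

Let $K_0$ be a simplicial polytope with the origin in its interior, and sample $n$ points from $\bd K_0$. Identify each facet affinely with the simplex
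\[
W=\{(y,z)\colon y\in\Delta,\ 0\le z\le y_1\},\qquad\Delta=\Big\{y\in[0,1]^m\colon\sum_iy_i=1\Big\},
\]
where the measure on $\Delta$ is normalized so that $|W|=\int_\Delta y_1\dd y=1$. Let $N$ be the expected number of sample points in the facet under consideration. Let $\kappa\colon\Delta\to[0,1]$ be convex and piecewise linear; it may depend on $N$. Define the \emph{time} of a point of the facet by
\[
t(y,z)=\frac{z+\kappa(y)/N}{y_1}.
\]
Let $Y_v$ be the set of sample points in the facet of $v$ with time less than $t(v)$. Then $v\notin[Y_v]$, since the sublevel sets of $t$ are convex. Let $\zeta(v,Y)$ be the number of $k$-subsets $G\subset Y$ for which some $a\in\cN(G,Y)$ is positive at $v$. We call such an $a$ a \emph{witness} for $G$. Put
\[
F_\kappa=F^\circ+\sum_v\zeta(v,Y_v),
\]
where $v$ runs through the sample and $F^\circ$ counts the $k$-faces of $P_n$ not contained in $\bd K_0$. The sum counts the $k$-faces of the placing triangulations of the samples in the facets. These are built by inserting the points in the order of time and joining each to the faces it sees \cite[Section 4.3]{DRS}.

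\begin{proposition}\label{pro:bad}
For every $K_0$ and all sufficiently large $n$, the functions $\kappa$ can be chosen such that $\V F_\kappa\ge cn\ln n$ and $\dK(F_\kappa)\ge c$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Fix $K_0$, a large $n$ and $\kappa$ as in the proposition. On each facet consider the convex function
\[
\psi(y,z)=\sum_{l=0}^{L^2}\Lambda^l\big(z+\kappa(y)/N-ly_1/L\big)_+ .
\]
For large $L$, with probability close to one the times of the sample points in a facet lie in different intervals $(l/L,(l+1)/L)$, $l\le L^2$. Then the ratios of successive values of $\psi$ tend to infinity with $\Lambda$. For large $\Lambda$, the regular triangulation with heights $\psi$ is therefore the placing triangulation \cite[Section 4.3]{DRS}.

Let $g=\max\{\psi-\max\psi-1,\,-L'\min_i\lambda_i\}$, where the $\lambda_i$ are the barycentric coordinates of the facet. This function is convex and piecewise linear, and it vanishes on the boundary of the facet. For large $L'$ it differs from $\psi$ by a constant outside a set of small measure. Extend it from $\bd K_0$ to $\R^d$ by positive homogeneity. For small $s>0$, the piecewise linear function $\|\cdot\|_{K_0}+sg$ is convex, so it is the gauge of a convex body $K_s$.

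Project the sample radially to $\bd K_s$. Suppose that it is generic and not contained in one facet. For small $s$, the boundary complex of the new convex hull arises from that of $P_n$ by subdividing the faces in $\bd K_0$ according to the heights $g$. With probability close to one, the new hull is thus simplicial with $n$ vertices and $F_\kappa$ faces of dimension $k$. This is stable under small displacements of the points, so it remains true with probability close to one for all $K$ near $K_s$. Moreover, as $K\to K_0$, the radial projection of the normalized surface measure of $K$ converges in total variation to that of $K_0$, because the outer normals converge almost everywhere.

Consequently, every neighbourhood of $K_0$ contains an open set of bodies $K$ for which the law of $f_k(P_n)$ is within $2^{2-n}$ of that of $F_\kappa$ in total variation. Both variables are at most $Cn^d$. Hence the two inequalities of Proposition~\ref{pro:bad} carry over with a smaller constant $c_d$. Simplicial polytopes are dense. So, for each $n_0$, the bodies satisfying both inequalities for some $n\ge n_0$ include a dense open set. Baire's theorem completes the proof.
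\end{proof}

The proof of Proposition~\ref{pro:bad} rests on two lemmas. Put $w(y)=\prod_{i=1}^m\ln(2/y_i)$.

\begin{lemma}\label{lem:sweep}
For $n\ge n_0(K_0)$ and every $\kappa$ we have $\V F_\kappa\le Cn\ln n$. If $v=(y,z)$ is a fixed point of a facet and $Y'$ consists of at most three fixed points of this facet with earlier times, then
\begin{equation}\label{eq:zeta}
\E\,\zeta(v,Y_v\cup Y')^2\le Cw(y)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $K_0$ we have $M_n=O((\ln n)^{d-2})$, by \cite{BL} applied to the facets; see also \cite{RSW}. By \eqref{eq:M} and Theorem~\ref{thm:var}, $\E(F^\circ)^2$ is polylogarithmic in $n$ and can be ignored.

Call the intersection of $\{t(\cdot)\le t_0\}\subset W$ with a closed halfspace a \emph{range}. Ranges have bounded Vapnik--Chervonenkis dimension. If adding a point $x$ creates or destroys a face of the triangulation, then some range contains $x$, this face and no other sample point. Thus the bounds of Lemma~\ref{lem:local} for first differences, and the case $q=2$ of Proposition~\ref{pro:stein}, apply with ranges in place of caps. It remains to cover the ranges of volume less than $\delta=2^j/N$.

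Such a range lies in the intersection of its halfspace with the simplex $\{z\le ty_1\}\subset W$, where $t=\min\{t_0,1\}$. This intersection has volume at most $\delta+C/N$. The simplex has volume $t$ and barycentric coordinates $z/t,\ y_1-z/t,\ y_2,\dots,y_m$, which we call $\lambda_0,\dots,\lambda_m$. Enlarging the halfspace slightly, write it as $\{\sum a_i\lambda_i\le1\}$ with $\min a_i=0$, and put $\alpha_i=\min\{1,1/a_i\}$. The intersection lies in $\{\lambda_i\le\alpha_i\text{ for all }i\}$ and contains a simplex of volume $t\prod\alpha_i$. Take $q_1=\min\{1,\alpha_0+\alpha_1\}$, $q_i=\alpha_i$ for $i\ge2$ and $h=t\min\{\alpha_0,\alpha_1\}$. Then the range lies in
\begin{equation}\label{eq:box}
\{(y,z)\in W\colon y_i\le q_i\text{ for all }i,\ |z-t'y_1|\le h\}
\end{equation}
for $t'=0$ or $t'=t$, where $\max q_i=1$, $h\le q_1$ and $hq_1\cdots q_m\le C\delta$.

Keeping the first two constraints, increase $h$ and the $q_i$ to powers of two whose product is a fixed number $\delta'$ of order $\min\{\delta,1\}$. Then round $t'$ down to a multiple of $h/q_1$ and double $h$ in \eqref{eq:box}. The resulting sets have volume at most $C\delta$. For given $q=(q_i)$ there are at most $2q_1/\delta'$ of them, and a point $(y,z)$ lies in at most $5q_1/y_1$. Summing over $q$, the overlap is at most
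\[
C\min\{1/y_1,1/\delta'\}\prod_{i\ge2}\ln(2/y_i).
\]
The integral of its square over $W$ is at most $C\ln(2/\delta')\le C\ln n$. This gives the variance bound.

For \eqref{eq:zeta} only ranges with $t_0=t(v)$ are needed. These require two sets for each $q$, so at most $Cw(y)$ sets of each scale contain $v$. The bound follows from \eqref{eq:Z} and Minkowski's inequality.
\end{proof}

We next describe the local limit of the construction. Let $\eta$ be a Poisson process with intensity measure $\dd y\dd\tau$ on $\Delta\times[0,\infty)$, and put $\eta_\kappa=\eta\cap\{\tau>\kappa(y)\}$. For $t\in[1/4,3/4]$, use the affine coordinates $(y,\tau)$ on $W$ with
\begin{equation}\label{eq:tau}
\tau=N(ty_1-z).
\end{equation}
The points with time less than $t$ are those with $\tau>\kappa(y)$. On bounded subsets of $\Delta\times[0,\infty)$ the sample converges to $\eta$ in total variation, uniformly in $t$.

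Let $v=(y,\kappa(y))$ with $y$ in the relative interior of $\Delta$. Almost surely, the convex hull of finitely many points of $\eta\cap\{\tau>1\}$ contains a ball around some point $(y,\tau_0)$. An affine function which is positive at $v$ and non-positive on this ball is negative for $\tau\ge\tau^*$, where $\tau^*$ depends only on the ball. So $\zeta(v,\cdot)$ is determined by finitely many points, and in general position it is unchanged by small displacements. In particular, \eqref{eq:zeta} passes to $\eta_\kappa$ by Fatou's lemma. This stabilization and the uniform integrability given by \eqref{eq:zeta} justify the limits of expectations below.

For $x$ in the \emph{wall} $\{y_1=0\}$ and above the graph of $\kappa$, define
\[
\Gamma_\kappa(x)=\int_\Delta\E\big[\zeta(v,\eta_\kappa\cup\{x\})-\zeta(v,\eta_\kappa)\big]\,y_1\dd y,\qquad v=(y,\kappa(y)).
\]
We use $(y_1,\dots,y_{m-1},\tau)$ as coordinates, so that their origin $o$ is a corner of the wall. With $\sigma(y)=y_2+\dots+y_{m-1}$, put
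\[
\kappa_{\rho,\e}(y)=(\rho-\sigma(y)-y_1/\e)_+,\qquad U_\rho=\{y_1=0,\ \tau\ge0,\ 2\rho<\sigma(y)+\tau<3\rho\}.
\]

\begin{lemma}\label{lem:nonzero}
There are $\rho,\e\in(0,1/4)$ and $\kappa\in\{0,\kappa_{\rho,\e}\}$ such that $\int_{U_\rho}\Gamma_\kappa(x)\dd x\ne0$.
\end{lemma}

\begin{proof}
Suppose that all these integrals vanish. Fix $\rho$ and let $\kappa=\kappa_{\rho,\e}$. The set $B=\{0\le\tau<\kappa(y)\}$ has volume $\beta=c\e\rho^m$. For $x\in U_\rho$ and $v=(y,0)$ with $y_1>\e$, put $\Psi(Y)=\zeta(v,Y\cup\{x\})-\zeta(v,Y)$. Conditioning on the number of points in $B$ gives
\[
\E\Psi(\eta)=e^{-\beta}\E\Psi(\eta_\kappa)+e^{-\beta}\int_B\E\Psi(\eta_\kappa\cup\{x'\})\dd x'+O(\beta^2w(y)),
\]
where the error is bounded by Mecke's formula and \eqref{eq:zeta}. The values $y_1\le\e$ contribute only $O(\e^2\ln(1/\e))$ to $\Gamma_0$ and $\Gamma_\kappa$. Integrate over $y$ and $x$, divide by $\beta$ and let $\e\to0$. We obtain, for every $\rho$,
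\begin{equation}\label{eq:zero}
\int_\Delta\E\big[\zeta(v,\eta\cup\{\rho\xi,\rho\xi'\})-\zeta(v,\eta\cup\{\rho\xi'\})\big]\,y_1\dd y=0,\qquad v=(y,0).
\end{equation}
Here $\xi$ and $\xi'$ are random points in the non-negative orthant of the hyperplane $\{y_1=0\}$, independent of each other and of $\eta$. The point $\xi$ is uniform on $\{2<\sigma+\tau<3\}$, and $\xi'$ has density proportional to $(1-\sigma-\tau)_+$.

We show that the difference in \eqref{eq:zero} is almost surely non-negative for all small $\rho$. For small $\rho$, its second term equals $\zeta(v,\eta\cup\{o\})$. Choose a witness $a$ for each set $G$ counted there. It is strictly decreasing in $\tau$, so $a(\xi)\ne a(\xi')$ almost surely. If $o\notin G$, then $a$ is also a witness for $G$ in $\eta\cup\{\rho\xi,\rho\xi'\}$. If $o\in G$, replace $o$ by the one of $\rho\xi,\rho\xi'$ at which $a$ is larger. A perturbation of $a$ of size $O(\rho)$ vanishes on the new set. At the other point it has the value $-\rho|a(\xi)-a(\xi')|+O(\rho^2)$, so it is a witness. This defines an injection from the sets counted by the second term to those counted by the first.

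With positive probability this injection is not onto. The wall has dimension $m-1\ge2$, so with positive probability $\xi-\xi'$ has coordinates of both signs. Then there are $c_i>0$ such that
\[
a=y_1-\sum_{i=2}^{m-1}c_iy_i-c_m\tau
\]
satisfies $a(\xi)=a(\xi')$. With positive probability $a<0$ on $\eta$, and $a(v)>0$ for an open set of $y$. In that case, for small $\rho$, the function $a-a(\rho\xi)$ exposes the edge $[\rho\xi,\rho\xi']$ and is positive at $v$. This edge thus lies in a facet visible from $v$. The facet is a simplex with $m$ vertices, and all $k$-subsets of its vertices are counted. For $k\ge2$ one of them contains both points. For $k=1$ both points are counted, while the injection reaches only one of them.

By uniform integrability, the left side of \eqref{eq:zero} has a positive lower limit as $\rho\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:bad}]
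Take $\rho$ and $\kappa$ from Lemma~\ref{lem:nonzero}. Put $\e_N=N^{-2/3}$ and
\[
\kappa'=\max\{\kappa,\kappa_{2\rho,\e_N}\},\qquad\kappa''=\max\{\kappa,\kappa_{3\rho,\e_N}\},\qquad F'=F_{\kappa'},\qquad F''=F_{\kappa''}.
\]
Both functions equal $\kappa$ outside the strips $\{y_1<\e_N\}$ of the facets. Let $\cE$ be the event that some strip contains a sample point. Each strip has volume $O(N^{-4/3})$, so $\P(\cE)\to0$. Outside $\cE$ we have $F'=F''$. We claim that nevertheless
\begin{equation}\label{eq:rare}
\E(F'-F'')^2\ge cn\ln n .
\end{equation}

Condition on the event that the strips contain exactly one sample point, and on its position $x=(y,z)$. Suppose that
\begin{equation}\label{eq:window}
N^{-5/6}\le y_1\le N^{-3/4}\qquad\text{and}\qquad 1/3\le z/y_1\le2/3 .
\end{equation}
The two orders differ only in the position of $x$. A sample point $v$ with time $t$ follows $x$ in the first order and precedes it in the second exactly if the coordinate \eqref{eq:tau} of $x$ satisfies $\kappa'(y)<\tau<\kappa''(y)$. For large $n$ such times lie in $[1/4,3/4]$. Thus $F'-F''$ is the sum, over these $v$, of the changes in $\zeta(v,\cdot)$ caused by adding $x$, plus the two terms belonging to $x$ itself. By \eqref{eq:zeta}, the latter have expectation $O(w(y))$.

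The other sample points, parametrized by $y'\in\Delta$ and their time $t$, have intensity
\[
(1+o(1))\,Ny_1'\dd y'\dd t=(1+o(1))\,\frac{y_1'}{y_1}\dd y'\dd\tau
\]
outside the strip. Also $y_1/\e_N\to0$, so the endpoints of the range of $\tau$ tend to $(2\rho-\sigma(y))_+$ and $(3\rho-\sigma(y))_+$. By the local limit and \eqref{eq:zeta},
\[
y_1\int\E[F'-F''\mid x]\dd y_2\cdots\dd y_{m-1}\longrightarrow\int_{U_\rho}\Gamma_\kappa\ne0
\]
along every sequence of values of $y_1$ and $z$ satisfying \eqref{eq:window}, and hence uniformly. The probability that the strips contain exactly one point and that it lies in $\dd y\dd z$ is $(1+o(1))N\dd y\dd z$. By the Cauchy--Schwarz inequality, each facet therefore contributes at least
\[
cN\int_{N^{-5/6}}^{N^{-3/4}}\frac{1}{y_1^{2}}\,y_1\dd y_1=\frac c{12}N\ln N
\]
to $\E(F'-F'')^2$. Summing over the facets gives \eqref{eq:rare} for large $n$.

Since $\P(F'=F'')\ge1/2$, Lemma~\ref{lem:sweep} and Chebyshev's inequality give $(\E F'-\E F'')^2\le Cn\ln n$. Together with \eqref{eq:rare} and $\P(\cE)\to0$, this shows that one $F\in\{F',F''\}$ satisfies
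\[
\E\big[(F-\E F)^2\1_{\cE}\big]\ge cn\ln n\ge c_0\V F,
\]
where $c_0>0$ depends only on $d$. The variance bound follows. Let $\widetilde F$ be the standardization of $F$ and let $Z$ be standard normal. Choose $b>0$ with $\E\min\{Z^2,b\}\ge1-c_0/2$. Then
\[
2b\,\dK(F)\ge\E\min\{Z^2,b\}-\E\min\{\widetilde F^2,b\}\ge c_0/2-b\,\P(\cE),
\]
and so $\dK(F)\ge c$ for large $n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AO} N.~Abrosimov and V.~Ogarko. Random ideal hyperbolic polytopes: Conformal corrections to the mean and universal Gaussian fluctuations. arXiv:2612.27542, 2026.

\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 1965.

\bibitem{Bar} I.~B\'ar\'any. Random polytopes, convex bodies, and approximation. In \emph{Stochastic Geometry}, Lecture Notes in Math. 1892. Springer, 2007.

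\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35, 1988.

\bibitem{BR} I.~B\'ar\'any and M.~Reitzner. On the variance of random polytopes. \emph{Adv. Math.} 225, 2010.

\bibitem{CG} L.~A.~Caffarelli and C.~E.~Guti\'errez. Real analysis related to the Monge--Amp\`ere equation. \emph{Trans. Amer. Math. Soc.} 348, 1996.

\bibitem{Cha} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36, 2008.

\bibitem{CGS} L.~H.~Y.~Chen, L.~Goldstein and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{Cor} A.~C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. \emph{Amer. J. Math.} 99, 1977.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos. \emph{Triangulations}. Springer, 2010.

\bibitem{DM} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 1996.

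\bibitem{ELR} G.~Ewald, D.~G.~Larman and C.~A.~Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1970.

\bibitem{LP} R.~Lachi\`eze-Rey and G.~Peccati. New Berry--Esseen bounds for functionals of binomial point processes. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem{LSY} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich. Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{Par} J.~Pardon. Central limit theorems for random polygons in an arbitrary convex set. \emph{Ann. Probab.} 39, 2011.

\bibitem{Re03} M.~Reitzner. Random polytopes and the Efron--Stein jackknife inequality. \emph{Ann. Probab.} 31, 2003.

\bibitem{RSW} M.~Reitzner, C.~Sch\"utt and E.~M.~Werner. The convex hull of random points on the boundary of a simple polytope. \emph{Discrete Comput. Geom.} 69, 2023.

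\bibitem{RS} M.~Reitzner and M.~Sonnleitner. Central limit theorems for random boundary polytopes. arXiv:2509.20058, 2025.

\bibitem{RW} R.~T.~Rockafellar and R.~J.-B.~Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{SZ} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds for functionals of independent random variables. \emph{Stochastic Process. Appl.}, 2025.

\bibitem{Ste} J.~Stemeseder. \emph{Random polytopes with vertices on the boundary of a smooth convex body}. PhD thesis, Universit\"at Salzburg, 2014.

\bibitem{Th18} C.~Th\"ale. Central limit theorem for the volume of random polytopes with vertices on the boundary. \emph{Discrete Comput. Geom.} 59, 2018.

\bibitem{Th26} C.~Th\"ale. Uniform Berry--Esseen bounds for random polygons. arXiv:2612.00369, 2026.

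\bibitem{Tra} T.~Trauthwein. Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. \emph{Ann. Appl. Probab.}, 2025.

\bibitem{TW} N.~Turchi and F.~Wespi. Limit theorems for random polytopes with vertices on convex surfaces. \emph{Adv. in Appl. Probab.} 50, 2018.

\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.

\end{thebibliography}

\end{document}
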